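\documentclass[reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\des}{\operatorname{des}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\zero}{\hat 0}
\newcommand{\one}{\hat 1}

\begin{document}

\title{Eulerian Polynomials of Posets as\\ Clique and Chain Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Skandera conjectured in 2001 that the $h$-vector of the lattice of ideals of any finite poset counts the chains of some other poset. We prove the conjecture for almost all posets. More precisely, we prove it for every poset of bounded height in which two random ideals are sufficiently unlikely to be nested. We also prove, for all posets, the version of the conjecture in which chains of a poset are replaced by cliques of a graph. The graph is explicit, and its construction extends to all supersolvable semimodular lattices. The conjecture in its full generality remains open.
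\end{abstract}

\section{Introduction}

Let $P$ be a poset on $[n]=\{1,\ldots,n\}$ which is \emph{naturally labeled}, meaning that $i<_P j$ implies $i<j$. A \emph{linear extension} of $P$ is a permutation $w_1\cdots w_n$ in which $i$ precedes $j$ whenever $i<_P j$, and a \emph{descent} is a position $i$ with $w_i>w_{i+1}$. When $P$ is a disjoint union of chains, for instance, the linear extensions are the shuffles of those chains. The \emph{Eulerian polynomial} of $P$ is
$$W_P(t)=\sum_w t^{\des(w)}=\sum_k h_kt^k,$$
where $w$ ranges over the linear extensions. It does not depend on the natural labeling, and $(h_0,h_1,\ldots)$ is the $h$-vector of the order complex of $J(P)$, the distributive lattice of order ideals of $P$.

We are interested in whether $h_k$ can be read as the number of ways to choose $k$ pairwise compatible objects. The \emph{clique polynomial} of a graph counts its cliques by size, and the \emph{chain polynomial} of a poset counts its chains by size. In both cases the empty set is included. Skandera proposed the following.

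\begin{conj}[Skandera \cite{skandera}]\label{conjmain}
For every finite poset $P$, there is a poset whose chain polynomial is $W_P(t)$.
\end{conj}

We do not resolve Conjecture \ref{conjmain} for every poset. We prove it for almost all of them, and we prove its analogue for graphs without exception.

\begin{thm}\label{introchains}
The proportion of partial orders on $n$ labeled elements which satisfy Conjecture \ref{conjmain} tends to $1$ as $n\to\infty$.
\end{thm}

\begin{thm}\label{introcliques}
For every finite poset $P$, there is a graph whose clique polynomial is $W_P(t)$ and whose chromatic number equals its clique number.
\end{thm}

Theorem \ref{introchains} comes from a deterministic statement. The \emph{height} of $P$ is the number of elements in a longest chain. Let $p(P)$ be the probability that $I\subseteq I'$ for two independent, uniformly random ideals $I$ and $I'$. We show that for each $H$ there is an $\varepsilon>0$ such that Conjecture \ref{conjmain} holds whenever $P$ has height at most $H$ and $p(P)\le\varepsilon$. Among posets of bounded height, this also covers those with sufficiently many connected components, and the large ones with an antichain containing, say, $51\%$ of the elements.

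The problem goes back to work of Stanley on balanced Cohen--Macaulay complexes \cite{stanley79}. By that work and its sequel with Bj\"orner and Frankl \cite{bfs}, $W_P(t)$ counts the faces of a simplicial complex which is \emph{balanced}, that is, whose vertices can be properly colored with as many colors as there are vertices in a largest face. To our knowledge, this was the strongest realization available for arbitrary $P$. Theorem \ref{introcliques} says that the complex can in addition be taken to be \emph{flag}, that is, the complex of cliques of a graph. This is a real restriction. For example, $1+4t+5t^2+t^3$ counts the faces of a balanced complex, but a graph with four vertices and five edges has two triangles.

More was known for special posets. Skandera proved Conjecture \ref{conjmain} for disjoint unions of chains \cite{skandera}. For posets of width two it follows from the non-nesting rook placements of Alexandersson and Jal \cite{aj}, which are the chains of an order on the cells of a skew shape. For posets of dimension two, the linear extensions form an interval in the weak order \cite{bw}, and the canonical join complexes of Reading \cite{reading} and Barnard \cite{barnard} then supply a flag complex. In another direction, Constantinescu and Varbaro \cite{cv} conjectured that the $h$-vector of any vertex decomposable flag complex counts the faces of a flag complex. Theorem \ref{thmcliques} below gives this conclusion for the order complexes of all supersolvable semimodular lattices.

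The paper is organized as follows. In Section \ref{seccliques}, we construct the graph and prove Theorem \ref{introcliques}. In Section \ref{secchains}, which is independent of that construction, we prove Theorem \ref{introchains}. In Section \ref{secopen}, we discuss what remains of the conjecture.

\section{Counting Cliques}\label{seccliques}

In this section, we find a recurrence for the $h$-polynomial of a lattice, and then a graph whose cliques obey the same recurrence. For the induction to close, we treat all chains of the lattice at once, assigning to each chain a set of vertices of the graph. This device was used by Aisbett \cite{aisbett} and Volodin \cite{volodin} to realize $\gamma$-vectors of certain spheres by flag complexes.

Throughout the section, $L$ is a finite \emph{semimodular} lattice of rank $n$. That is, $L$ is graded and $\rk(x\wedge y)+\rk(x\vee y)\le\rk(x)+\rk(y)$ for all $x,y$. We assume that $L$ has a maximal chain
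$$\zero=m_0<m_1<\cdots<m_n=\one$$
such that equality holds whenever $y$ is one of the $m_i$. Such lattices are the \emph{supersolvable} semimodular lattices \cite{stanley72}. They include all modular lattices and the partition lattices. For $L=J(P)$ we take $m_i=[i]$.

\begin{defn}
For $a\le b$ in $L$, let $S[a,b]$ be the power series in which the coefficient of $t^k$ is the number of multichains $a\le z_1\le\cdots\le z_k\le b$. Set
$$h[a,b]=(1-t)^{\rk(b)-\rk(a)+1}S[a,b].$$
For a chain $F=\{\zero=z_0<z_1<\cdots<z_k=\one\}$, set $h(F)=\prod_{i=1}^k h[z_{i-1},z_i]$.
\end{defn}

Note that $h[a,a]=1$, and that $h[\zero,\one]$ is the $h$-polynomial of the order complex of $L$. Let $c_k$ be the number of multichains of $k$ ideals of $P$, or equivalently the number of order-preserving maps $P\to\{0,\ldots,k\}$. Stanley's theory of $P$-partitions \cite[Section 3.15]{ec1} gives
\begin{equation}\label{eqstanley}
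\sum_{k\ge0}c_kt^k=\frac{W_P(t)}{(1-t)^{n+1}},
\end{equation}
so that $h[\zero,\one]=W_P(t)$ when $L=J(P)$.

Suppose $n\ge1$. We write $m=m_{n-1}$ and $\bar x=x\wedge m$. If $x\not\le m$, then $x\vee m=\one$, and hence $\rk(\bar x)=\rk(x)-1$. The next lemma is standard; see \cite{brylawski} for geometric lattices.

\begin{lem}\label{lemiso}
If $x\not\le m$, then $y\mapsto\bar y$ is an isomorphism from $[x,\one]$ to $[\bar x,m]$.
\end{lem}
\begin{proof}
We check that the order-preserving map $z\mapsto z\vee x$ is its inverse. Let $y\ge x$. Then $\bar y<\bar y\vee x\le y$ and $y$ covers $\bar y$, so $\bar y\vee x=y$.

Now let $\bar x\le z\le m$. Then $z\wedge x=\bar x$, and semimodularity gives $\rk(z\vee x)\le\rk(z)+1$. Since $z\vee x\not\le m$, the element $\overline{z\vee x}$ has rank at most $\rk(z)$. It is also at least $z$, so it equals $z$.
\end{proof}

This leads to the recurrence.

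\begin{lem}\label{lemrec}
Suppose $a\le b$, $a\le m$ and $b\not\le m$. Then
$$h[a,b]=h[a,\bar b]+t\sum_{\substack{a<x<b\\ x\not\le m}}h[a,\bar x]\,h[\bar x,\bar b].$$
\end{lem}
\begin{proof}
A multichain in $[a,b]$ either lies in $[a,\bar b]$ or has a first term $x$ with $x\not\le m$. In the second case, the earlier terms form an arbitrary multichain in $[a,\bar x]$, and the later terms form an arbitrary multichain in $[x,b]$. By Lemma \ref{lemiso}, $[x,b]$ is isomorphic to $[\bar x,\bar b]$. Thus
$$S[a,b]=S[a,\bar b]+t\sum_{\substack{a<x\le b\\ x\not\le m}}S[a,\bar x]\,S[\bar x,\bar b].$$
The first term and the term $x=b$ add up to $S[a,\bar b]/(1-t)$. Multiplying by $(1-t)^{\rk(b)-\rk(a)+1}$ and using $\rk(\bar b)=\rk(b)-1$ gives the result.
\end{proof}

We can now define the graph.

\begin{defn}
A \emph{vertex} is an element of $L$ other than $m_0,\ldots,m_n$. The \emph{level} of a vertex $x$ is the least $i$ with $x\le m_i$. An element $z\in L$ \emph{admits} a vertex $x$ of level $i$ if
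$$z\wedge m_i\le x\wedge m_{i-1}\qquad\text{or}\qquad x<z\wedge m_i.$$
In the graph $G(L)$, two vertices are adjacent if their levels differ and the one of higher level admits the other.
\end{defn}

\begin{ex}\label{exboolean}
Let $P$ be the antichain on $[4]$, so that $L$ consists of all subsets of $[4]$. There is one vertex of level $2$, three of level $3$, and seven of level $4$. Omitting set braces, the edges are as follows.
\[
\begin{array}{c|l}
\text{vertex}&\text{neighbors of higher level}\\ \hline
2&3,\ 4,\ 34,\ 124\\
3&4,\ 134,\ 234\\
13&4,\ 14\\
23&4,\ 24
\end{array}
\]
The only triangle has vertices $2$, $3$ and $4$. The clique polynomial is therefore $1+11t+11t^2+t^3$, which is the Eulerian polynomial of $P$.
\end{ex}

We say that a chain $F$ \emph{admits} a clique if every element of $F$ admits every vertex of the clique.

\begin{prop}\label{propcliques}
Let $F$ be a chain of $L$ containing $\zero$ and $\one$. Then $h(F)$ counts the cliques of $G(L)$ admitted by $F$ according to their size.
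\end{prop}
\begin{proof}
We use induction on $n$. When $n=0$, both polynomials are $1$. Suppose $n\ge1$. The lattice $L'=[\zero,m]$, with the chain $m_0<\cdots<m_{n-1}$, satisfies our standing assumptions.

Let $a$ be the largest element of $F$ with $a\le m$, and let $b$ be the next element of $F$. Put
$$X=\{x: a<x<b,\ x\not\le m\},\qquad \bar F=\{\bar z:z\in F\}.$$
Then $\bar F$ is a chain of $L'$ containing $\zero$ and $m$. So is $\bar F\cup\{\bar x\}$ for each $x\in X$, because $a\le\bar x\le\bar b$. The map $z\mapsto\bar z$ fixes the intervals of $F$ below $a$. By Lemma \ref{lemiso}, it carries those above $b$ isomorphically onto intervals of $\bar F$. Applying Lemma \ref{lemrec} to the remaining interval $[a,b]$, we get
\begin{equation}\label{eqchainrec}
h(F)=h(\bar F)+t\sum_{x\in X}h(\bar F\cup\{\bar x\}),
\end{equation}
where the right side is computed in $L'$.

Now we count cliques. The vertices of level less than $n$ induce the graph $G(L')$. Since $z\wedge m_i=\bar z\wedge m_i$ for $i<n$, such a vertex is admitted by $z$ exactly when it is admitted by $\bar z$. By induction, the cliques admitted by $F$ with no vertex of level $n$ are counted by $h(\bar F)$.

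Next let $x$ be a vertex of level $n$, so that $x\not\le m$ and $x\ne\one$. An element $z\le m$ admits $x$ exactly when $z<x$, and an element $z\not\le m$ admits $x$ exactly when $x<z$. Hence the vertices of level $n$ admitted by all of $F$ are precisely the elements of $X$. A clique contains at most one of them. The neighbors of $x\in X$ are the vertices of $G(L')$ admitted by $\bar x$. By induction, the cliques admitted by $F$ which contain $x$ are therefore counted by $t\,h(\bar F\cup\{\bar x\})$. Summing over the cases gives the right side of \eqref{eqchainrec}.
\end{proof}

The main result of the section follows. It contains Theorem \ref{introcliques}.

\begin{thm}\label{thmcliques}
For every supersolvable semimodular lattice $L$, the $h$-polynomial of the order complex of $L$ is the clique polynomial of $G(L)$. If $L=J(P)$, then for a suitable natural labeling of $P$, the chromatic number of $G(L)$ equals its clique number.
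\end{thm}
\begin{proof}
Both $\zero$ and $\one$ admit every vertex, so the first statement is Proposition \ref{propcliques} with $F=\{\zero,\one\}$.

For the second, let $q_1<_P\cdots<_Pq_\eta$ be a longest chain. The principal ideals generated by the $q_i$ are nested, so we may label $P$ so that each is an initial segment of $[n]$. The only ideal with largest label $q_i$ is then $[q_i]$. Thus no vertex has level $q_i$, and coloring by level uses at most $n-\eta$ colors.

On the other hand, repeatedly removing the minimal elements partitions $P$ into $\eta$ antichains. Listing these antichains in order, each with decreasing labels, gives a linear extension with at least $n-\eta$ descents. By the first statement, $G(L)$ has a clique of size $n-\eta$.
\end{proof}

\section{Counting Chains}\label{secchains}

In this section, we prove Conjecture \ref{conjmain} for posets of bounded height with small $p(P)$. We first give a numerical condition under which a polynomial is a chain polynomial. We then verify the condition for $W_P(t)$ by merging and splitting the runs of linear extensions.

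Write $f_j(Q)$ for the number of $j$-element chains of a poset $Q$. For $j\ge1$, this number is additive under disjoint union. We will match the coefficients one at a time, starting from the top, much as Frohmader does for flag complexes \cite{frohmader}. For this we need posets with a prescribed number of long chains and few short ones.

\begin{lem}\label{lemblock}
For all integers $k\ge1$ and $r\ge0$, there is a poset $Q$ of height at most $k$ with $f_k(Q)=r$ and
$$f_j(Q)\le\frac{2k}{j}\,2^{\min(j,k-j)}\binom kj r^{j/k}\qquad(1\le j<k).$$
\end{lem}
\begin{proof}
Consider the numbers $a^{k-i}(a+1)^i$ with $a\ge1$ and $0\le i<k$. In increasing order, they start at $1$ and each is at most twice the one before. If $r\ge1$, one of them therefore lies in $(r/2,r]$. Subtracting it and repeating, we write $r=q_0+q_1+\cdots$ as a finite sum of such numbers, with $q_l\le r/2^l$.

For $q=a^{k-i}(a+1)^i$, take the ordinal sum of $k-i$ antichains of size $a$ and $i$ antichains of size $a+1$. It has $q$ chains of size $k$. Each antichain has size between $\frac12q^{1/k}$ and $2q^{1/k}$. A product of $j$ of the sizes is thus at most $2^jq^{j/k}$. Since it equals $q$ divided by the other $k-j$ sizes, it is also at most $2^{k-j}q^{j/k}$. So there are at most $2^{\min(j,k-j)}\binom kjq^{j/k}$ chains of size $j$.

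Let $Q$ be the disjoint union of these posets for $q_0,q_1,\ldots$. The bound follows from
$$\sum_{l\ge0}2^{-lj/k}=\frac1{1-2^{-j/k}}\le\frac{2k}j,$$
where we used $1-2^{-x}\ge x/2$ for $0\le x\le1$.
\end{proof}

\begin{prop}\label{propcriterion}
Let $h_1,\ldots,h_d$ be positive integers such that
\begin{equation}\label{eqcriterion}
150k\,\frac{h_k}{h_{k-1}}\le h_k^{1/k}\qquad(2\le k\le d).
\end{equation}
Then $1+h_1t+\cdots+h_dt^d$ is the chain polynomial of a poset.
\end{prop}
\begin{proof}
Put $a_k=h_k^{1/k}$. Since $150>e^5$, condition \eqref{eqcriterion} gives
$$a_{i+1}/a_i\le\bigl(e^5(i+1)\bigr)^{-1/i}\qquad(1\le i<d).$$
The function $u\mapsto\log\frac{i+1}{i+1-u}$ is convex on $[0,i]$ and vanishes at $0$. Hence $\frac{i+1}{i+1-j}\le(i+1)^{j/i}$ for $1\le j\le i$. For $1\le j<k\le d$, these two inequalities yield
$$\binom kj\Bigl(\frac{a_k}{a_j}\Bigr)^j=\prod_{i=j}^{k-1}\frac{i+1}{i+1-j}\Bigl(\frac{a_{i+1}}{a_i}\Bigr)^j\le\prod_{i=j}^{k-1}e^{-5j/i}\le z^{-5},$$
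where $z=(k/j)^j$. Clearly $z\ge k/j$, and $z\ge k-j+1$ by Bernoulli's inequality. Also $z\ge2^{\min(j,k-j)}$, because $1+x\ge2^{\min(1,x)}$ for $x\ge0$. Consequently, if $Q$ is given by Lemma \ref{lemblock} for $k$ and some $r\le h_k$, then
\begin{equation}\label{eqspill}
f_j(Q)\le2z^2\cdot z^{-5}h_j\le\frac{2h_j}{(k-j+1)^3}.
\end{equation}

We now choose posets $Q_d,Q_{d-1},\ldots,Q_1$ in turn. Let $Q_j$ be given by Lemma \ref{lemblock}, with height at most $j$ and with
$$f_j(Q_j)=h_j-\sum_{k>j}f_j(Q_k).$$
Since $2\sum_{l\ge2}l^{-3}<1$, inequality \eqref{eqspill} shows inductively that the right side lies between $0$ and $h_j$, so the choice is possible. The disjoint union of the $Q_k$ has exactly $h_j$ chains of size $j$ for $1\le j\le d$, and no longer chains.
\end{proof}

For the rest of the section, $P$ is a poset with $n\ge1$ elements and height $\eta\le H$. The $h_k$ are the coefficients of $W_P(t)$, and $d=n-\eta$. An \emph{increasing run} (resp.\ \emph{decreasing run}) of a permutation is a maximal increasing (resp.\ decreasing) block of consecutive letters. Because the labeling is natural, each decreasing run of a linear extension is an antichain. There are thus at least $\eta$ decreasing runs, and $h_k=0$ for $k>d$.

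We first bound the right side of \eqref{eqcriterion} from below.

\begin{lem}\label{lemlower}
Let $0\le k\le d$ and $s=\min(k,d-k)$. Then $h_k\ge1$ and $h_k\ge\bigl(\frac{s}{6H}\bigr)^n$.
\end{lem}
\begin{proof}
Partition $P$ into antichains of sizes $n_1,\ldots,n_\eta$ by repeatedly removing the minimal elements, and label the antichains one after another. Any concatenation of permutations of these antichains is a linear extension with no descents at the junctions. Hence $h_k$ is at least the coefficient of $t^k$ in the product of the classical Eulerian polynomials for $n_1,\ldots,n_\eta$. Each factor is symmetric and unimodal with positive coefficients. The same is then true of the product, which has degree $d$. This proves that $h_k\ge1$, and shows that $h_k$ is at least every coefficient of the product in degree at most $s$.

Assume $s\ge1$, and put $\theta=s/(2n)\le1/4$. We claim that at least $(\theta N/e)^N$ permutations of $[N]$ have exactly $r=\lceil\theta N\rceil$ increasing runs. This is clear for $N=1$. For $N\ge2$ we have $2r\le N$. Let the $r$ smallest letters begin the runs, let the $r$ largest end them, and assign the other letters to runs arbitrarily. This produces $r!^2r^{N-2r}\ge(r/e)^N$ permutations, proving the claim.

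Since $\sum_i(\lceil\theta n_i\rceil-1)\le s$, we conclude that
$$h_k\ge\prod_{i=1}^\eta\Bigl(\frac{\theta n_i}{e}\Bigr)^{n_i}\ge\Bigl(\frac{\theta n}{e\eta}\Bigr)^n\ge\Bigl(\frac s{6H}\Bigr)^n,$$
where the middle step uses the convexity of $x\log x$.
\end{proof}

The next two lemmas bound the left side of \eqref{eqcriterion}. They do not depend on the height.

\begin{lem}\label{lemmerge}
For $1\le k\le d$, we have $h_k\le2\cdot16^{n/k}\,h_{k-1}$.
\end{lem}
\begin{proof}
Let $w$ be a linear extension with $k$ descents. Call a descent \emph{short} if the two increasing runs which it separates have total length at most $4n/k$. These total lengths sum to at most $2n$, so at least $k/2$ descents are short.

Choose a short descent and sort its two runs into one increasing block. The result $w'$ is a linear extension, as the labeling is natural. The first letter of the block has not increased and its last letter has not decreased, so any descents at its ends survive. Thus $w'$ has $k-1$ descents.

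To recover $w$ and the chosen descent from $w'$, it suffices to specify one of the $k$ increasing runs of $w'$, of length at most $4n/k$, together with a subset of it. Hence $\frac k2h_k\le k\,2^{4n/k}h_{k-1}$.
\end{proof}

\begin{lem}\label{lemsplit}
For $1\le k\le d$, we have $h_{k-1}\ge\bigl(2^{n/(n-k)-3}-1\bigr)h_k$.
\end{lem}
\begin{proof}
Let $w$ be a linear extension with $k$ descents, and hence with $u=n-k$ decreasing runs. Take a decreasing run of length $\ell\ge2$, and partition it into a set $R_1$ containing its largest letter and a set $R_2$ containing its smallest. Replace the run with $R_1$ followed by $R_2$, each in decreasing order. The result $w'$ is a linear extension, since the run is an antichain.

The first and last letters of the block are unchanged. So $w'$ has $k-1$ descents, except for the $\ell-1$ partitions which give $w'=w$. This leaves $2^{\ell-2}-\ell+1\ge2^{\ell-3}-1$ partitions. The lower bound $2^{\ell-3}-1$ is also valid for $\ell=1$, where it is negative. By convexity, $w$ can therefore be split in at least $u(2^{n/u-3}-1)$ ways.

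Conversely, $w$ and the splitting are determined by $w'$ and one of its $u$ ascents. Comparing the two counts gives the lemma.
\end{proof}

These estimates are too weak when $k$ is small. It is here that we use the quantity $p(P)$, which equals $c_2/c_1^2$ in the notation of \eqref{eqstanley}.

\begin{lem}\label{lemsmall}
Let $2\le k\le d$, and suppose that $2^{n/(kH)}\ge2k(n+1)$. Then
$$\frac{h_k}{h_{k-1}}\le2\,p(P)^{1/k}\,h_k^{1/k}.$$
\end{lem}
\begin{proof}
First we show that $h_j\ge c_j/2$ for $j=k-1$. An order-preserving map $P\to\{0,\ldots,j-1\}$ has a fiber of size at least $n/j$. That fiber contains an antichain of size at least $n/(jH)$, and so has at least $2^{n/(jH)}$ ideals. Separating the fiber into an ideal and its complement gives an order-preserving map $P\to\{0,\ldots,j\}$. Each such map arises at most $j$ times, since the original is recovered by merging two consecutive values. Thus
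$$c_j\ge\frac{2^{n/(jH)}}{j}\,c_{j-1}\ge2(n+1)c_{j-1}.$$
By \eqref{eqstanley}, $c_j=\sum_{i\le j}h_i\binom{n+j-i}n$. For $i<j$ we have $\binom{n+j-i}n\le(n+1)\binom{n+j-1-i}n$. It follows that $c_j\le h_j+(n+1)c_{j-1}\le h_j+c_j/2$, as claimed.

Next we recall why $c_{i-1}c_{i+1}\le c_i^2$ for $i\ge 1$, a result of Brenti \cite{brenti}. Daykin's inequality \cite{daykin} states that $|A||B|\le|A\vee B||A\wedge B|$ for subsets $A,B$ of a finite distributive lattice. Apply it to the sets of order-preserving maps from $P$ into $\{0,\ldots,i+1\}$ and into $\{1,\ldots,i\}$. Their pointwise maxima take values in $\{1,\ldots,i+1\}$, and their pointwise minima in $\{0,\ldots,i\}$, which gives the inequality.

The ratios $\sigma_i=c_i/c_{i-1}$ are therefore weakly decreasing. Writing $p=p(P)$, we have $\sigma_1=\sigma_2/p\ge\sigma_k/p$, and so $c_k=\sigma_1\cdots\sigma_k\ge\sigma_k^k/p$. Since $h_k\le c_k$, we obtain
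$$2h_{k-1}\ge c_{k-1}=\frac{c_k}{\sigma_k}\ge p^{-1/k}c_k^{1-1/k}\ge p^{-1/k}h_k^{1-1/k},$$
which rearranges to the statement.
\end{proof}

We are ready for the main result of the section.

\begin{thm}\label{thmchains}
For every $H\ge1$ there is an $\varepsilon>0$ with the following property. If $P$ has height at most $H$ and $p(P)\le\varepsilon$, then $W_P(t)$ is the chain polynomial of a poset.
\end{thm}
\begin{proof}
We choose constants depending only on $H$. First choose $0<\delta\le1/4$ so that
\begin{equation}\label{eqdelta}
2^y\ge28800Hy\qquad\text{for all }y\ge1/\delta.
\end{equation}
Then choose an integer $K\ge2$ so that
\begin{equation}\label{eqK}
\Bigl(\frac{\delta k}{192H}\Bigr)^{1+\delta}\ge300k\qquad\text{for all }k\ge K.
\end{equation}
Next choose $n_0\ge2H/\delta$ so that $2^{n/(KH)}\ge2K(n+1)$ for all $n\ge n_0$. Finally, let $\varepsilon=\min\bigl((300K)^{-K},2^{-n_0}\bigr)$.

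Suppose $p(P)\le\varepsilon$. Since $p(P)\ge1/c_1\ge2^{-n}$, we have $n\ge n_0$. The coefficients $h_1,\ldots,h_d$ are positive by Lemma \ref{lemlower}. By Proposition \ref{propcriterion}, it suffices to check \eqref{eqcriterion} for each $2\le k\le d$. There are three cases.

\begin{itemize}
\item \textbf{Case 1: $k<K$.} Lemma \ref{lemsmall} applies, and $p(P)^{1/k}\le\varepsilon^{1/K}\le1/(300K)$. This gives \eqref{eqcriterion}.

\item \textbf{Case 2: $K\le k\le(1-\delta)n$.} Here $d-k\ge\delta n-H\ge\delta n/2$, so that $\min(k,d-k)\ge\delta k/2$. Also $n/k\ge1+\delta$. By Lemma \ref{lemlower}, inequality \eqref{eqK}, and Lemma \ref{lemmerge},
$$h_k^{1/k}\ge16^{n/k}\Bigl(\frac{\delta k}{192H}\Bigr)^{n/k}\ge300k\cdot16^{n/k}\ge150k\,\frac{h_k}{h_{k-1}}.$$

\item \textbf{Case 3: $k>(1-\delta)n$.} Put $u=n-k$ and $y=n/u$, so that $y>1/\delta\ge4$. Here $\min(k,d-k)=u-\eta$. Since $n/k\ge1$, Lemma \ref{lemlower} gives
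$$h_k^{1/k}\ge\max\Bigl(1,\frac{u-H}{6H}\Bigr)\ge\frac u{12H}.$$
Lemma \ref{lemsplit} gives $h_k/h_{k-1}\le2^{4-y}$. Using $k\le n=uy$ and \eqref{eqdelta}, we find that
$$150k\,\frac{h_k}{h_{k-1}}\le2400\,uy\,2^{-y}\le\frac u{12H}.$$
\end{itemize}
Thus \eqref{eqcriterion} holds in every case.
\end{proof}

To deduce Theorem \ref{introchains}, we use the theorem of Kleitman and Rothschild \cite{kr}. It says that almost every partial order on $n$ labeled elements has a partition into antichains $L_1,L_2,L_3$ with the following properties. The sizes are $(\frac14+o(1))n$, $(\frac12+o(1))n$ and $(\frac14+o(1))n$. Every element of $L_1$ is below every element of $L_3$. All other relations go up from $L_1$ to $L_2$ or from $L_2$ to $L_3$.

\begin{proof}[Proof of Theorem \ref{introchains}]
A poset of this form has height at most $3$. It is determined by its partition and by the status of at most $n^2/4$ pairs. Call it \emph{bad} if, for some $i$, there are sets $A\subseteq L_i$ and $B\subseteq L_{i+1}$, both of size at least $n^{2/3}$, with no relation between them. There are at most $3^n4^n2^{n^2/4-n^{4/3}}$ bad posets, out of at least $2^{\lfloor n^2/4\rfloor}$ posets in total. So almost every poset $P$ has the above form and is not bad.

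For such a $P$, consider an order-preserving map $g:P\to\{0,1,2\}$. Let $V_i$ be the set of values which $g$ takes at least $n^{2/3}$ times on $L_i$. For large $n$, each $V_i$ is nonempty. Since $P$ is not bad, $\max V_i\le\min V_{i+1}$, and hence $\sum_i(|V_i|-1)\le2$. At most $9n^{2/3}$ elements have a value outside the set $V_i$ of their layer. These elements, their values, and the sets $V_i$ can be chosen in $2^{o(n)}$ ways. Therefore
$$c_2\le2^{o(n)}\max\prod_{i=1}^3|V_i|^{|L_i|}\le2^{o(n)}\max\bigl(3^{n/2},2^{3n/4}\bigr)=3^{n/2+o(n)}.$$
Distinct subsets of $L_2$ generate distinct ideals, so $c_1\ge2^{n/2-o(n)}$. Thus $p(P)\le(3/4)^{n/2-o(n)}$, and Theorem \ref{thmchains} applies with $H=3$ once $n$ is large.
\end{proof}

Theorem \ref{thmchains} also applies to families that are easy to recognize.

\begin{cor}
Fix $H\ge1$ and $\alpha>0$. There is an $N$ such that a poset $P$ of height at most $H$ satisfies Conjecture \ref{conjmain} in each of the following cases:
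\begin{enumerate}
\item $P$ has at least $N$ connected components;
\item $P$ has $n\ge N$ elements and an antichain of size at least $(\frac12+\alpha)n$.
\end{enumerate}
\end{cor}
\begin{proof}
The quantity $p$ is multiplicative under disjoint union. A nonempty poset has $c_1\ge2$ and $c_2\le\binom{c_1+1}2$, and so has $p\le3/4$. In the first case, this gives $p(P)\le(3/4)^N$.

In the second case, $c_1\ge2^{(1/2+\alpha)n}$. Alon and Frankl \cite{af} proved that a family of $M\ge2^{(1/2+\alpha)n}$ subsets of $[n]$ contains $o(M^2)$ nested pairs as $n\to\infty$. In both cases, Theorem \ref{thmchains} applies when $N$ is large.
\end{proof}

\section{Open Questions}\label{secopen}

Neither of our methods gives Conjecture \ref{conjmain} for all posets. We close with three questions which mark where they stop.

\begin{enumerate}
\item The conjecture would follow from Theorem \ref{thmcliques} if $G(J(P))$ were always a comparability graph, but it is not. In Example \ref{exboolean}, each vertex of the triangle has a neighbor which is adjacent to neither of the other two. This is impossible for the middle element of a three-element chain. For which $P$ is there a natural labeling that makes $G(J(P))$ a comparability graph?

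\item Can the hypothesis on $p(P)$ in Theorem \ref{thmchains} be replaced by the hypothesis that $P$ is large? Condition \eqref{eqcriterion} fails at $k=2$ for the ordinal sum of two large antichains of equal size. That poset does satisfy the conjecture, because Eulerian polynomials and chain polynomials both multiply under ordinal sums. The difficulty lies in posets which are close to such a sum.

\item Does the conjecture hold for all posets of width three? When the width is bounded and $n$ is large, the numbers $h_k$ are at most exponential in $n$, and there is much less room than Proposition \ref{propcriterion} needs. Long, narrow posets seem to us the most likely place for a counterexample.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{aisbett} N. Aisbett, Gamma-vectors of edge subdivisions of the boundary of the cross polytope, preprint, 2012.

\bibitem{aj} P. Alexandersson and A. Jal, Rook matroids and log-concavity of $P$-Eulerian polynomials, preprint, 2024.

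\bibitem{af} N. Alon and P. Frankl, The maximum number of disjoint pairs in a family of subsets, \emph{Graphs Combin.} 1 (1985), 13--21.

\bibitem{barnard} E. Barnard, The canonical join complex, \emph{Electron. J. Combin.} 26 (2019), P1.24.

\bibitem{bfs} A. Bj\"orner, P. Frankl and R. Stanley, The number of faces of balanced Cohen--Macaulay complexes and a generalized Macaulay theorem, \emph{Combinatorica} 7 (1987), 23--34.

\bibitem{bw} A. Bj\"orner and M. Wachs, Permutation statistics and linear extensions of posets, \emph{J. Combin. Theory Ser. A} 58 (1991), 85--114.

\bibitem{brenti} F. Brenti, Unimodal, log-concave and P\'olya frequency sequences in combinatorics, \emph{Mem. Amer. Math. Soc.} 81 (1989), no. 413.

\bibitem{brylawski} T. Brylawski, Modular constructions for combinatorial geometries, \emph{Trans. Amer. Math. Soc.} 203 (1975), 1--44.

\bibitem{cv} A. Constantinescu and M. Varbaro, On the $h$-vectors of Cohen--Macaulay flag complexes, \emph{Math. Scand.} 112 (2013), 86--111.

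\bibitem{daykin} D. E. Daykin, A lattice is distributive iff $|A||B|\le|A\vee B||A\wedge B|$, \emph{Nanta Math.} 10 (1977), 58--60.

\bibitem{frohmader} A. Frohmader, How to construct a flag complex with a given face vector, preprint, 2011.

\bibitem{kr} D. J. Kleitman and B. L. Rothschild, Asymptotic enumeration of partial orders on a finite set, \emph{Trans. Amer. Math. Soc.} 205 (1975), 205--220.

\bibitem{reading} N. Reading, Noncrossing arc diagrams and canonical join representations, \emph{SIAM J. Discrete Math.} 29 (2015), 736--750.

\bibitem{skandera} M. Skandera, Dumont's statistic on words, \emph{Electron. J. Combin.} 8 (2001), R11.

\bibitem{stanley72} R. P. Stanley, Supersolvable lattices, \emph{Algebra Universalis} 2 (1972), 197--217.

\bibitem{stanley79} R. P. Stanley, Balanced Cohen--Macaulay complexes, \emph{Trans. Amer. Math. Soc.} 249 (1979), 139--157.

\bibitem{ec1} R. P. Stanley, \emph{Enumerative Combinatorics}, Volume 1, second edition, Cambridge University Press, 2012.

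\bibitem{volodin} V. D. Volodin, Geometric realization of the $\gamma$-vectors of 2-truncated cubes, \emph{Russian Math. Surveys} 67 (2012), 582--584.

\end{thebibliography}

\end{document}
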